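# Linear-cost beam routing for programmable atomic control

Claude

*Autonomous unpublished manuscript*

## Abstract

A modulator array is useful for quantum control only if its beams can reach the atoms that need them. The photonic engine of Christen et al. steers each beam with a programmable microlens over about one channel pitch. Extending that method to every pattern of $K$ targets in a sparse field of $M$ sites takes of order $KM$ phase pixels. Here we remove the factor $K$. We construct a router that connects at most $(1+\varepsilon)K$ channels to any $K$ sites using a bounded number of thin phase plates and $\mathcal O(M/\varepsilon)$ pixels, static optics included. This scaling in $M$ is optimal for pixels that carry one spatial mode each. A simpler version has seven plates, three of them programmable, and costs $\mathcal O(M\log\log K)$ pixels. For 1000 targets in a $480\times480$ field, it needs at least 33 times fewer programmable pixels than direct microlens steering at equal blaze sampling. Loss and stray light per channel are bounded independently of $K$ and $M$. All results are derived in scalar paraxial optics, and no experiment or simulation is reported.

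## I. Introduction

Individual control of many atoms requires a fast optical waveform for each one. Christen et al. [1] met this need by pairing sixteen lithium niobate modulators with slow spatial light modulators (SLMs). The chip shapes the light in time, and the SLMs arrange it in space. Modulator arrays have since advanced on several platforms [2], reaching 71 dB extinction [3] and 256 channels [4].

The spatial half of this architecture scales less well. The microlenses of Ref. [1] stay above 80% efficiency over roughly one channel pitch, and an emitter was chosen within reach of each channel. If the targets are instead dictated by an algorithm or by emitter quality, they may crowd into any part of the field. Many channels must then cover most of the field, and each pays for that range in pixels.

Other approaches carry their own costs. Illuminating every site and blocking unwanted beams [5] discards most of the light for a sparse pattern. Spectral addressing [6] reconfigures quickly but ties frequency to position. Multi-plane light converters, compiled numerically, use a number of planes that grows linearly with mode count, even for permutations [7]. Free-space cross-connects need a steering range that grows with port count [8]. Clos- and Beneš-type networks [9] either retain a power of $K$ in their cost or use a growing number of stages. Concentrators with linearly many crosspoints are classical [10], and expander wiring has been proposed for optics [11]. However, the versions known to us have growing depth or irregular wiring whose optical cost is not counted.

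We use the fact that modulator channels are interchangeable: it does not matter which one serves a target, because its waveform can be reassigned electronically. Routing then becomes a hashing problem. We borrow table displacement [12], multilevel hashing [13], cuckoo hashing [14] and Feistel permutations [15]. The optical ingredients are confocal relays [16], lenslet interconnects [17, 18], and the shift of many modes by one Fourier-plane ramp, recently used on chip in Ref. [19]. Our contribution is a layout that realizes these hashing operations, with a guarantee for every pattern and a diffraction error bound. To our knowledge, it is the first router for this task with both bounded plate count and linear total pixel count.

## II. Architecture

The sites form an $L\times L$ grid, with $M=L^2$. Monochromatic light undergoes Fresnel propagation between lossless thin phase plates. Each plate is divided into square cells, and a beam in a cell of side $\Gamma$ is a Gaussian of $1/e^2$ intensity radius $\Gamma/\kappa$, with $\kappa\ge1$. The power outside the cell is

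$$\tau=1-\operatorname{erf}^2(\kappa/\sqrt2).$$

Every cell holds a fixed lens and a linear phase ramp, or blaze. Only blazes are programmed, using at least $g$ pixels per period. Steering over a square window $h$ cells wide then costs $\chi h^2$ pixels, where

$$\chi=(g\kappa^2/2\pi)^2$$

(Methods 3). We choose $g$ so that $\sqrt\chi$ is an integer.

The $N$ channels are grouped into $d$ square banks. A bank of $n=a^2$ channels, with $a$ dividing $L$, views the field as tiles of $a\times a$ sites. Its light meets three programmable plates:

1. Each channel selects a tile.
2. Each tile $t$ applies one cyclic shift $\mathbf s_t$ to all beams it receives from that bank.
3. Each site selects a bank by cancelling that bank's angle of arrival.

The last step is the angle correction suggested in Ref. [1], now needed for only $d$ directions. Position $\mathbf x$ of tile $t$ can be connected to channel

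$$\mathbf y=\mathbf x+\mathbf s_t \pmod a. \tag{1}$$

The saving comes from the second step, where a single blaze serves a whole tile. We model the banks as separate beamlines until they merge.

**Proposition 1.** *Let $D=\lceil\sqrt d\rceil$. There is a fixed layout with seven plates per beam that realizes, for any shifts, every one-to-one assignment of channels to sites obeying Eq. (1) in each bank. Its programmable pixel count is*

$$P\le\chi M\,[5d+(D-1)^2]<6\chi dM. \tag{2}$$

*Each assigned channel delivers at least $1-\delta^2$ of its power into a normally incident Gaussian centered on its site, where*

$$\delta=14\sqrt\tau+6\pi/g. \tag{3}$$

*If the static phases are also pixelated, the total count is $\mathcal O(\chi dM)$ and $\delta$ grows by $\mathcal O(1/g)$.*

The proof is in Methods 1–3. For continuous blazes, Eq. (3) limits the total stray power of a channel to $2.5\times10^{-2}$, $2.3\times10^{-4}$ and $8\times10^{-7}$ at $\kappa=4$, 5 and 6. No beam is split or shifted in frequency.

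## III. Assignment

We next choose shifts so that every target obtains its own channel. We fill the banks in order. Within a bank, we visit the tiles in turn and give each the shift that matches the most unserved targets to free channels.

Suppose $m$ targets are unserved, and the next bank has $n$ channels of which $F$ work. This rule leaves

$$m'\le m-F\,(1-e^{-m/n}) \tag{4}$$

targets, whatever their positions (Methods 4). For $F=n$ this gives $m'\le m^2/2n$, so the remainder eventually falls doubly exponentially.

**Theorem 1.** *Let $L$ be a power of two and $n$ a power of four, with $4\le n\le K\le M$. There is a fixed set of banks with*

$$d=\lceil K/n\rceil+1+\lceil\log_2\log_2 n\rceil,\qquad N<K+\tfrac{10}{3}n,$$

*for which the seven-plate layout serves every set of at most $K$ sites.*

Taking $n$ proportional to $\varepsilon K$ gives $N\le(1+\varepsilon)K$ and $d\le\log_2\log_2K+\mathcal O(1/\varepsilon)$. Spare channels need not consume light, since the fanout hologram of Ref. [1] can leave them dark.

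The same rule tolerates failed modulators, without any assumption about where they lie.

**Proposition 2.** *If all banks have size $n$, any set of at least $K+n\ln n$ working channels can serve any $K$ sites.*

## IV. Scaling

By *direct steering* we mean that each channel has one microlens covering a square window of the field. We allow the windows any fixed sizes and positions. Serving every pattern then requires

$$P_{\rm direct}\ge\chi\left[\sqrt K\,(L-k+1)-k\sqrt N\right]^2,\qquad k=\lceil\sqrt K\rceil, \tag{5}$$

whenever the bracket is positive (Methods 5). For $N\ll M$ this approaches $\chi KM$, before any correction of arrival angles.

There is also a floor for all designs. If the last programmable plate transmits one mode per pixel, reaching each of $M$ orthogonal site modes with efficiency $\eta$ requires

$$P\ge\eta M. \tag{6}$$

Theorem 1 comes within a factor $\mathcal O(\log\log K)$ of this floor. A deeper layout closes the gap.

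**Theorem 2.** *For every $K\le M$ and $0<\varepsilon\le1$, there is a fixed layout with $N\le(1+\varepsilon)K$ channels that serves every set of at most $K$ sites. It has $\mathcal O(\chi M/\varepsilon)$ pixels, counting both static and programmable plates. Each beam crosses $\mathcal O(1)$ plates and has error $\delta=\mathcal O(\sqrt\tau+1/g)$. All implied constants are absolute.*

At fixed accuracy and spare fraction, placing $K$ independent beams therefore costs only a constant factor more than placing one. The construction (Methods 6) uses several dozen plates, so we expect the seven-plate layout to be preferable in practice.

## V. Application

For a given machine, bank sizes can be chosen by iterating Eq. (4) and rounding down. Table I lists four-bank designs, for which Eq. (2) gives $P\le21\chi M$.

**Table I. Designs that serve every pattern.** The last three columns give programmable pixels in units of $\chi M$, for $L=480$. Direct steering is bounded by Eq. (5) at the same $N$. The last column estimates a conventional network with three programmable plates, which needs no spare channels (Methods 5).

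| $K$ | Bank sizes | $N$ | Most targets left after each bank | This work | Direct steering | Three-stage estimate |
|---|---|---|---|---|---|---|
| 152 | $4\times64$ | 256 | 93, 43, 11, 0 | 21 | $\ge134$ | 25 |
| 512 | $4\times256$ | 1024 | 290, 116, 22, 0 | 21 | $\ge402$ | 51 |
| 1000 | 900, 576, 256, 225 | 1957 | 396, 109, 20, 0 | 21 | $\ge709$ | 74 |
| 10000 | 9216, 6400, 6400, 3600 | 25616 | 3897, 978, 71, 0 | 21 | $\ge2118$ | 262 |

The first row matches the channel count of an existing array [4]. On a smaller $64\times64$ field, with $\kappa=4$ and $g=\pi$, it uses 5.5 million programmable pixels. This sampling is close to the three pixels per period considered in Ref. [1] and carries a blaze loss discussed below.

Color centers do not lie on a grid. Suppose only that each cell of the last plate contains at most one target, which holds if the separations exceed a cell diagonal. That cell can also act as a steering microlens. It places a spot $p\ge1$ times narrower than the incoming beam anywhere within the cell, at total cost

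$$P\le\chi M\,[5d+(D-1+p)^2] \tag{7}$$

(Methods 3). The field now contains $p^2M$ resolvable spots, and steering a single beam across it would cost $\chi p^2M$. For $p\gg\sqrt d$, Eq. (7) approaches that cost with a prefactor of one.

## VI. Discussion

We have shown that the architecture of Ref. [1] can be extended to arbitrary target patterns at a pixel cost independent of the number of targets. The advance concerns routing. It does not change the bandwidth, extinction or coupling loss of the modulators, and it has not been tested experimentally.

The main practical cost is three SLM passes in place of one. Reference [7] measured 2–2.5 dB of loss per pass, much of it from device effects outside our model. The sampling term in Eq. (3) is conservative and gives no guarantee at $g\approx3$. Since blaze loss scales as $g^{-2}$ per pass, a comparison with direct steering at equal total blaze loss would reduce the advantage in Table I by roughly a factor of three. The scaling would be unchanged.

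Our error bound applies to each channel separately and does not exclude coherent addition of stray fields from many channels. Chromatic and nonparaxial aberrations are not modeled. Patterns change at the SLM refresh rate, and moving one target may reassign others. The 256-channel design is a natural setting in which to measure these effects.

## Methods

### 1. Gaussian Relay

Let plate $\ell$ have cell pitch $\Gamma_\ell$, and put $w_\ell=\Gamma_\ell/\kappa$. Place the next plate at distance

$$z_\ell=\pi w_\ell w_{\ell+1}/\lambda.$$

Consider a route through cell centers $\mathbf r_\ell$, with steps $\boldsymbol\Delta_\ell=\mathbf r_{\ell+1}-\mathbf r_\ell$. Write $G_w(\boldsymbol\xi)=\sqrt{2/\pi}\,w^{-1}e^{-|\boldsymbol\xi|^2/w^2}$, where $\boldsymbol\xi$ is measured from the cell center. Take the field leaving plate $\ell$ to be

$$u_\ell^+=G_{w_\ell}(\boldsymbol\xi)\exp\!\left[\frac{i\pi}{\lambda z_\ell}\left(2\boldsymbol\Delta_\ell\cdot\boldsymbol\xi-|\boldsymbol\xi|^2\right)\right].$$

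The Fresnel kernel is $(i\lambda z_\ell)^{-1}\exp(i\pi|\boldsymbol\Delta_\ell+\boldsymbol\xi'-\boldsymbol\xi|^2/\lambda z_\ell)$. On expanding the square, the phase of $u_\ell^+$ cancels and the integral becomes the Fourier transform of a Gaussian. Up to a constant phase, the arriving field is

$$u_{\ell+1}^-=G_{w_{\ell+1}}(\boldsymbol\xi')\exp\!\left[\frac{i\pi}{\lambda z_\ell}\left(2\boldsymbol\Delta_\ell\cdot\boldsymbol\xi'+|\boldsymbol\xi'|^2\right)\right].$$

The phase that converts $u_\ell^-$ into $u_\ell^+$ is therefore

$$\phi_\ell=\frac{\kappa^2}{\Gamma_\ell}\left[2\mathbf b_\ell\cdot\boldsymbol\xi-\left(\frac1{\Gamma_{\ell-1}}+\frac1{\Gamma_{\ell+1}}\right)|\boldsymbol\xi|^2\right], \tag{8}$$

with blaze

$$\mathbf b_\ell=\frac{\mathbf r_{\ell-1}-\mathbf r_\ell}{\Gamma_{\ell-1}}+\frac{\mathbf r_{\ell+1}-\mathbf r_\ell}{\Gamma_{\ell+1}}. \tag{9}$$

At the first and last plates, terms involving a missing neighbor are omitted. This gives flat input and output wavefronts.

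The lens term does not depend on the route. Hence a family of routes can be realized simultaneously whenever all routes through a cell require the same $\mathbf b_\ell$.

A real plate applies Eq. (8) only inside the cell. Treat light that misses a plate as entering loss modes, so that every element preserves the norm. Acting on $u_\ell^-$, the real and ideal plates differ only on a tail of norm $\sqrt\tau$, so their outputs differ by at most $2\sqrt\tau$. A phase error of at most $\sigma_\ell$ inside the cell adds at most $\sigma_\ell$.

Replacing ideal plates with real ones in turn bounds the output error in $L^2$ norm by

$$\delta=\sum_\ell(2\sqrt\tau+\sigma_\ell). \tag{10}$$

Unit vectors at distance at most $\delta$ have overlap at least $1-\delta^2/2$. The power in the intended mode is thus at least $1-\delta^2$.

### 2. Bank Layout

Plates 0–5 of a bank are coaxial squares of side $W$. The bank axes $\mathbf R$ lie on a $D\times D$ grid of pitch $W$. Plate 6 is shared by all banks and has side $DW$.

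The two transverse directions separate, so we describe one. For a connection obeying Eq. (1), write $x+s_t=y+ac$, where $0\le x,y,s_t<a$ and the carry $c$ is 0 or 1. Table II gives the route.

**Table II. Route through one bank.** Cells are numbered from zero. Sites are labeled in the inverted coordinates of plate 6.

| Plate | Cells per side | Cell visited | Blaze |
|---|---|---|---|
| 0 | $a$ | $y$ | programmable |
| 1 | $2L/a$ | $2t+1-c$ | static |
| 2 | $2L$ | $2at+2a-1-x-s_t$ | static |
| 3 | $L/a$ | $t$ | programmable |
| 4 | $L$ | $at+x$ | static |
| 5 | 1 | 0 | static |
| 6 | $L$ | $L-1-at-x$ | programmable |

We check Eq. (9) plate by plate. Positions are measured from the bank axis for plates 0–4, and from the common axis for plates 5 and 6.

*Plate 0.* Each cell carries one beam. Its blaze $(r_1-r_0)/\Gamma_1$ ranges over an interval shorter than $2L/a$.

*Plate 1.* The index at plate 2 equals $a(2t+1-c)+(a-1-y)$, so $(r_2-r_1)/\Gamma_2=(a-1)/2-y$. Also $r_0/\Gamma_0=y-(a-1)/2$. Hence $b_1=-r_1/\Gamma_0$, which depends only on the cell.

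*Plate 2.* Cell $j$ always receives from cell $\lfloor j/a\rfloor$ and sends to cell $\lfloor j/2a\rfloor$, so its blaze is fixed.

*Plate 3.* The two offsets sum to

$$b_3=\left(a-\tfrac12-x-s_t\right)+\left(x-\tfrac{a-1}2\right)=\tfrac a2-s_t.$$

This is the same for all beams of the tile, and its range is shorter than $a$.

*Plate 4.* Both neighbors are determined by the cell, so the blaze is fixed.

*Plate 5.* The inversion cancels the dependence on $at+x$, leaving $b_5=-R/\Gamma_6$.

*Plate 6.* Each cell carries at most one beam. Its blaze $(R-r_6)/W$ ranges over an interval of length at most $D-1$.

All routes are therefore compatible.

### 3. Pixel Count

By Eq. (8), a blaze $b$ has $\kappa^2|b|/\pi$ periods across its cell. If $b$ ranges over an interval of length $h$, we absorb the midpoint into the static phase. Then $g\kappa^2h/2\pi=\sqrt\chi\,h$ pixels per side provide $g$ pixels per period. Sampling at pixel centers causes a phase error of at most $\pi/g$ per axis, so $\sigma_\ell\le2\pi/g$.

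In each bank, plate 0 costs at most $\chi a^2(2L/a)^2=4\chi M$, and plate 3 costs at most $\chi(L/a)^2a^2=\chi M$. The shared plate costs $\chi M(D-1)^2$. This proves Eq. (2), and Eq. (10) gives Eq. (3).

To count static optics, let $H\ge1$ bound the offsets in Eq. (9) and the ratios $\Gamma_\ell/\Gamma_{\ell\pm1}$ on a plate with $\nu$ cells per side. The gradient of Eq. (8) is $\mathcal O(\kappa^2H/\Gamma_\ell)$ within a cell. Hence $\chi\nu^2H^2$ pixels reproduce the whole phase with error $\mathcal O(1/g)$. For plates 0–6 we may take

$$H=2L/a,\quad a,\quad 1,\quad 2a,\quad 1,\quad L,\quad D,$$

which gives $\chi M(18d+D^2)$ pixels in total. This completes Proposition 1.

The same pixels resolve the fields. Indeed $\|\nabla u_\ell^\pm\|=\mathcal O(\kappa^2H/\Gamma_\ell)$, so by the Poincaré inequality, averaging a field over each pixel changes it by $\mathcal O(1/g)$ in norm. The total count is therefore valid under the one-mode-per-pixel convention of Eq. (6).

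For off-grid targets, extend each route to a target plane with $\Gamma_7=\Gamma_6/p$. Methods 1 allows any endpoint $\mathbf r_7$. An endpoint within the cell adds at most $p/2$ in magnitude to each component of $\mathbf b_6$, which gives Eq. (7). The outgoing tilt per axis is at most $\Gamma_6/2z_6$. This is $\kappa/2$ times the divergence $\lambda/\pi w_7$, so the extra numerical aperture does not grow with $K$ or $M$.

### 4. Shift Selection

Let tile $t$ hold $m_t$ unserved targets, and let $f$ working channels be free when it is visited. Each target–channel pair satisfies Eq. (1) for exactly one of the $n$ shifts. Some shift therefore matches at least $fm_t/n$ pairs. These pairs are disjoint because a shift is a bijection.

After all tiles have been visited, at most $F\prod_t(1-m_t/n)\le Fe^{-m/n}$ working channels remain free. This proves Eq. (4). The bound $m'\le m^2/2n$ for $F=n$ follows from $e^{-\mu}\le1-\mu+\mu^2/2$.

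Now put $Y=e^{m/n}$ and $v=1-1/Y$. Equation (4) gives $Y'\le Ye^{-vF/n}$. Convexity gives $e^{-vF/n}\le1-v+ve^{-F/n}$, and hence

$$Y'-1\le e^{-F/n}(Y-1). \tag{11}$$

*Proof of Proposition 2.* Iterate Eq. (11) over all banks. With at least $K+n\ln n$ working channels, the result is $Y-1<1/n$. Then $m=n\ln Y<1$, so no target remains. ∎

*Proof of Theorem 1.* After $\lceil K/n\rceil$ banks of size $n$, Eq. (11) gives $Y<2$, or

$$m<n\ln2. \tag{12}$$

One more such bank leaves $m<n(\ln2)^2/2<n/4$.

Next use banks of size $n_i=n/4^i$ for $0\le i<I=\lceil\log_2\log_2n\rceil$. These sizes are at least one, and their side lengths divide $L$. Let $\mu_i$ be the number of unserved targets before step $i$, divided by $n_i$. Then $\mu_0<1/4$ and $\mu_{i+1}\le2\mu_i^2$, so $2\mu_i<2^{-2^i}$. Since $2^{-2^I}\le1/n$, no target remains after $I$ steps.

The channel count is less than $(K+n)+n+4n/3=K+10n/3$. ∎

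### 5. Lower Bounds and Baseline

A $k\times k$ block of sites has $(L-k+1)^2$ positions. Each can hold $K$ targets and must therefore meet at least $K$ steering windows. A window of width $h_i$ meets at most $(h_i+k)^2$ block positions, so

$$\sum_{i=1}^N(h_i+k)^2\ge K(L-k+1)^2.$$

The triangle inequality gives $(\sum_i h_i^2)^{1/2}\ge\sqrt K(L-k+1)-k\sqrt N$.

A Gaussian of radius $w$ makes a spot of radius at least $\lambda z/\pi w$ at distance $z$. With sites $\kappa$ spot radii apart, each site of displacement thus takes at least $\kappa^2/\pi$ blaze periods across a microlens of width $\kappa w$. Window $i$ costs at least $\chi h_i^2$ pixels, which proves Eq. (5).

Equation (6) is the usual étendue argument. Let $T$ be the passive static map from the $P$ pixel modes to the orthonormal site modes $e_j$. Reaching site $j$ with efficiency $\eta$ requires $\|T^\dagger e_j\|^2\ge\eta$. Summing over sites gives $\eta M\le\operatorname{Tr}TT^\dagger\le P$.

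The three-stage baseline has tiles of $B=\sqrt K$ sites, each with $B$ single-beam relays. Targets are numbered in tile order, and target $i$ uses channel $i$ and relay $i\bmod B$ of its tile. Each channel selects among $M/B$ tiles, and each relay and site selects among $B$ directions. Ignoring rounding and edge terms, the cost is $\chi M[\sqrt K+2(K^{1/4}-1)^2]$.

### 6. Linear-Cost Router

We prove Theorem 2. Enlarge the field so that $L$ is a power of four, which changes $M$ by a bounded factor.

Routers can be composed in series, because their inputs and outputs are arrays of flat Gaussians whose pitch can be chosen freely. They can also be composed in parallel: a complete router may replace plates 0–3 of a bank, and plate 4 remains static.

We first build a router with $\mathcal O(K)$ channels, $\mathcal O(\chi M)$ pixels and bounded depth. If $K\ge M/32$, or if $M$ is below a fixed constant, one channel per site suffices. Two cases remain.

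**Sparse patterns, $K\le M^{7/8}$.** Use four banks of size $n$, the smallest power of four with $n\ge M^{15/16}$. The load $m/n$ starts at no more than $M^{-1/16}$, and each bank reduces it to at most half its square. After four banks it is below $1/M$, so all targets are served.

The inputs of these banks form a square array of $4n<16M^{15/16}$ cells, at most $K$ of which are needed. Feed them from the router of Theorem 1 with $\mathcal O(K)$ channels, or from $K$ single-channel banks if $K<4$. This first stage costs $\mathcal O(\chi M^{15/16}\log\log M)=\mathcal O(\chi M)$.

**Dense patterns, $M^{7/8}<K<M/32$.** Here we scramble the field and then steer locally.

*Scrambler optics.* Put $a=\sqrt L$. Label a cell by its tile $A$ and its position $B$, both in the group $\mathbb Z_a^2$ of order $L$. Plates 0–4 of a bank with a single tile perform an arbitrary cyclic shift of $a^2$ beams, using $\mathcal O(\chi a^2)$ pixels. One copy per tile realizes $(A,B)\mapsto(A,B+f(A))$ for any function $f$.

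An optical transpose [17] then exchanges the two labels. Along each axis, take four plates of equal size with $L,a,a,L$ cells, and the route

$$aA+B\ \to\ A\ \to\ a-1-B\ \to\ L-1-(aB+A).$$

By Eq. (9), cell $j$ of either middle plate needs the fixed blaze $(a-1)/2-j$. The outer blazes are also fixed. A relay with $L,1,L$ cells removes the inversion. Each of these plates admits $\nu H=L$ in Methods 3.

The Feistel round $(A,B)\mapsto(B+f(A),A)$ therefore costs $\mathcal O(\chi M)$. A scrambler consists of four rounds.

*Scrambler statistics.* We repeat the standard argument of Ref. [15] for this group. Choose $f_1,\dots,f_4$ independently and uniformly. Write $X_i=X_{i-2}+f_i(X_{i-1})$, with input $(X_0,X_{-1})$ and output $(X_4,X_3)$. Prescribe $q$ input–output pairs, with distinct inputs and distinct outputs.

The function $f_1$ fixes their $X_1$ values, and $f_4$ fixes the required $X_2$ values. Two entries of either list coincide with probability at most $1/L$. With probability at least $1-q^2/L$, neither list has a repeat. In that event, $f_2$ and $f_3$ take all required values with probability $L^{-2q}=M^{-q}$.

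A uniform permutation realizes the same pairs with probability $1/[M(M-1)\cdots(M-q+1)]$. Hence

$$\Pr\nolimits_{\rm scrambler}\ge(1-2q^2/L)\,\Pr\nolimits_{\rm uniform}. \tag{13}$$

*Assignment.* Let $n$ be the smallest power of four with $n\ge32K$. Use two groups of $n$ channels. In each group, every channel steers within its own square block of $\beta=M/n<M^{1/8}$ cells. This takes two plates, with $\sqrt n$ and $L$ cells per side, and $\mathcal O(\chi M)$ pixels. Each group then passes through an independent scrambler.

Every target now traces back to one block in each group. As in cuckoo hashing [14], regard the blocks as vertices and the targets as edges. All targets in a tree component can be served: root the tree and assign each edge to its endpoint farther from the root.

Fix a target and explore its component as follows. Trace it back to both of its blocks. For each block reached, look up the site images of its unexamined cells. Whenever an image is a target, trace that target back through the other scrambler. Declare failure if this leads to a block already reached, or once $\Lambda=\log_2M$ further targets have been found.

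If the exploration ends without failure, the component is a tree. At most $\Lambda+1$ blocks are ever reached, and they contain at most $q=(\Lambda+1)\beta$ cells.

For uniform permutations and large $M$, each examined cell yields a target with conditional probability at most $2K/M$. The probability of finding $\Lambda$ targets is at most

$$\binom q\Lambda\left(\frac{2K}M\right)^\Lambda\le\left(\frac{4eK}n\right)^\Lambda\le\frac1M.$$

Each of the at most $\Lambda+1$ traces enters a previously reached block with probability at most $2q/M$.

Success is a disjoint union of lookup histories, each prescribing at most $q$ pairs per scrambler. Applying Eq. (13) to each history bounds the failure probability for the actual scramblers by

$$\frac1M+\frac{2(\Lambda+1)q}M+\frac{4q^2}L=\mathcal O(M^{-1/4}\log^2M).$$

By averaging, every pattern has a setting that leaves $\mathcal O(M^{3/4}\log^2M)$ targets unserved. For large $M$ this is below $M^{7/8}$. A sparse router placed in parallel serves them with $\mathcal O(M^{7/8})=\mathcal O(K)$ channels. Randomness enters only in finding the setting, and the hardware is the same for all patterns.

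**Spare channels.** We now have, for every $K'\le M$, a bounded-depth router with $\mathcal O(\chi M)$ pixels and at most $CK'$ channels, where $C$ is an absolute constant.

Let $n$ be the largest power of four with $1\le n\le\varepsilon K/(C+1)$. Use $\lceil K/n\rceil=\mathcal O(1/\varepsilon)$ ordinary banks of size $n$. By Eq. (12), they leave fewer than $n$ targets. Serve these in parallel with the router for $K'=n$. The total channel count is at most $K+n+Cn\le(1+\varepsilon)K$. If no such $n$ exists, then $K=\mathcal O(1/\varepsilon)$, and $K$ single-channel banks suffice.

In both cases the pixel count is $\mathcal O(\chi M/\varepsilon)$ and the depth is bounded. Equation (10) gives the stated error. ∎
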